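\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CI}{\widetilde{CI}}
\newcommand{\Yb}{\overline{Y}_\Gamma}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\gr}{gr}
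\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\numberwithin{equation}{section}

\begin{document}

\title{Equivariant Instanton Floer Homology and Integral Calculations for the Spherical Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equivariant instanton Floer complex of Miller Eismeier, with integer coefficients, for every $\SO(3)$-bundle over every spherical $3$-manifold. It is a direct sum of explicit pieces, one for each abelian flat connection. This gives the four instanton Floer groups for both orientations and over any PID.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E$ be an $\SO(3)$-bundle over an oriented rational homology sphere $Y$ and let $R$ be a principal ideal domain. To these data Miller Eismeier \cite{Mil} assigns relatively $\Z/8$-graded groups
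\begin{equation}\label{Groups}
\widetilde I(Y,E;R),\quad I^+(Y,E;R),\quad I^-(Y,E;R),\quad I^\infty(Y,E;R),
\end{equation}
which are topological invariants by \cite{DME}. The last three are modules over $H^{-*}(B\SO(3);R)$. All four are derived from the framed Floer complex $\CI(Y,E)$, a Morse--Bott complex for the Chern--Simons functional on which the chains on $\SO(3)$ act. Helle \cite{Hel} calculated the equivariant groups of $Y_\Gamma=S^3/\Gamma$ under three hypotheses: $\Gamma$ lies in $\SU(2)$, the bundle is trivial, and $2$ is invertible in $R$.

The purpose of this paper is to remove all three hypotheses. Up to orientation, every spherical $3$-manifold is $Y_\Gamma$ for a finite subgroup $\Gamma\subset U(2)$ acting freely on $S^3$. We determine the integral complex $\CI$, including its module structure, for every such $\Gamma$ and every bundle. As in \cite{Hel} we work mainly with the oppositely oriented manifold $\Yb$, and we return to $Y_\Gamma$ at the end.

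To explain the answer, lift $w_2(E)$ to a character $\delta$ of $\Gamma$. The critical orbits are then the two-dimensional representations of $\Gamma$ with determinant $\delta$. Each irreducible one $\beta$ has a least degree $d(\beta)$ in which there is a nonzero equivariant polynomial map $\C^2\to\beta\otimes\chi^{-1}$ for some character $\chi$. We attach $\beta$ to the abelian representation $\lambda(\beta)=\chi\oplus\delta\chi^{-1}$. Our main result, Theorem \ref{Main}, is an equivalence
\[ \CI(\Yb,E;\Z)\simeq\bigoplus_{\lambda\text{ abelian}}\ \bigoplus_{s\in\Z}\cT_\lambda[j(\lambda)+8s]. \]
Here $j(\lambda)$ is an explicit character sum, and $\cT_\lambda$ is a ``tower'' built from $\lambda$ and the irreducibles attached to it. The towers belong to three infinite families, apart from two exceptional towers that occur for the binary octahedral and binary icosahedral groups.

The groups \eqref{Groups} are read off from this in Section \ref{Sec-Calc}. They contain a good deal of information that is lost when $2$ is inverted. For example, if $\Gamma$ is the prism group of order $4mn$ with $2m$ scalars and $n>2m$, then for the trivial bundle
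\[ \widetilde I(\Yb;\Z)\cong\Z^{4m}\oplus(\Z/2)^{n-2m}, \]
while $I^-(\Yb;\Z)$ has torsion whose order grows like $2^{n/2m}$. Outside the prism manifolds, exactly four spherical space forms have torsion in $\widetilde I$. Their groups are $T^*$, $O^*$, $I^*$ and $I^*\times\Z/7$.

Two steps of \cite{Hel} have to be replaced. The first is the Donaldson model, which requires $\frac12\in R$. We use instead that all gradings are even, so that obstruction theory reduces the integral complex to two matrices. The second is the identification of the moduli spaces with Kronheimer's hyper-K\"ahler quotients, which requires $\Gamma\subset\SU(2)$. For $\Gamma\subset U(2)$ there are flow lines of index $2$, and the moduli spaces of index $4$ acquire boundary. We regard instantons as holomorphic bundles on $\PP^2$. The differentials leaving abelian orbits are then found by localization for the action of the scalars, and those between irreducible orbits by counting jumping lines.

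Several cases have been treated earlier. Invariant instantons on $S^4$ were studied by Austin \cite{Aus90} and Furuta--Hashimoto \cite{FH} for cyclic groups. Austin \cite{Aus95} calculated equivariant Floer groups with real coefficients for subgroups of $\SU(2)$, and \cite{Hel} builds on that work. We quote their degree calculations for the trivial bundle over the three spaces with groups $T^*$, $O^*$ and $I^*$. Lens spaces and the Poincar\'e sphere are considered in \cite{Mil}. The related group $I^\#$ of Kronheimer and Mrowka is known over $\C$ for Seifert fibered rational homology spheres \cite{ABDS}. Its $2$-torsion was detected by Bhat \cite{Bha} and Li--Ye \cite{LY}. Ghosh and Miller Eismeier \cite{GME} determined its dimension over $\Z/2$ for surgeries on twist knots, which include many spherical manifolds. They also report that a forthcoming book of Daemi, Miller Eismeier and Scaduto contains an integral cellular model (see also \cite{DLME}), a duality theorem, and calculations for the quotients $\SU(2)/\Gamma$. Our results may therefore overlap with that book when $\Gamma\subset\SU(2)$. We do not use it.

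Some of our tools also have precedents. The cancellation in Lemma \ref{Cancel} is an algebraic relative of the suspension in \cite{DME}. The relation between jumping lines and characteristic classes is classical \cite{DK}, and ruled surfaces were used to describe Seiberg--Witten flow lines in \cite{MOY}. The change of basis in Section \ref{Sec-Structure} adapts Brunovsk\'y's normal form \cite{Bru}.

\subsection{Organization of Paper}
Section 2 contains the algebra of modules with even gradings and the definition of the towers. Section 3 lists the groups and their flat connections, and defines $\lambda(\beta)$. In Section 4 we determine the gradings and the differentials. Section 5 proves the structure theorem, and Section 6 calculates the Floer groups.

\section{Equivariant Instanton Floer Homology}
Put $G=\SO(3)$. We write $C_*$ for the geometric chains of \cite{Mil} with integer coefficients, and $A=C_*(G)$. Recall that $C_n(X)=0$ for $n>\dim X+1$. Modules are differential graded right $A$-modules, and $M[p]_n=M_{n-p}$.

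\subsection{The Framed Instanton Floer Complex}
We use the unrolled complex, as recalled in \cite[Section 2.1]{Hel}. Thus a critical orbit $\alpha$ comes with an integer lift $j(\alpha)$ of its grading, which we call its \emph{level}, and
\[ \CI(Y,E)=\bigoplus_\alpha C_*(\alpha)[j(\alpha)]. \]
An orbit is a point, a sphere $S^2$ or a free orbit $G$. The first two kinds are called \emph{abelian}. We write $G_\alpha$ for the stabilizer of a chosen point $\pt_\alpha\in\alpha$, and $t_\alpha$ for the fundamental class of a free orbit.

The \emph{index} of a flow line from $\alpha$ to $\beta$ is $j(\alpha)-j(\beta)$. For index at most $5$, let $\cN(\alpha,\beta)$ be the compactified space of unparametrized framed flow lines starting at $\pt_\alpha$. Its dimension is the index minus one, and its boundary consists of broken flow lines. The end-point map
\[ h\colon\cN(\alpha,\beta)\to\beta \]
is given by parallel transport along the line through the base point, and is $G_\alpha$-equivariant. Up to sign, these chains are the components of $\partial(\pt_\alpha)$.

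The complex is filtered by level. All our filtrations $\mathcal F_pM$ are exhaustive and complete Hausdorff with torsion-free quotients $\gr_pM$, and infinite sums are completed accordingly. The group $\widetilde I$ is the homology of $\CI\otimes R$. For $\bullet\in\{+,-,\infty\}$ the group $I^\bullet$ is the homology of
\begin{equation}\label{Completion}
\lim_q\operatorname*{colim}_p C^\bullet\big((\mathcal F_pM/\mathcal F_qM)\otimes R\big),\qquad M=\CI,
\end{equation}
where $C^\bullet$ is the bar, cobar or Tate complex \cite[Section 5.4]{Hel}. We write $M\simeq M'$, and call the modules \emph{equivalent}, if they are related by finitely many of the following operations:
\begin{enumerate}[label=(\roman*)]
\item a filtered map that is a quasi-isomorphism on each $\gr_p$;
\item a change of filtration with $\mathcal F_{p-c}\subset\mathcal F'_p\subset\mathcal F_{p+c}$ for some constant $c$.
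\end{enumerate}
Equivalent modules have isomorphic groups \eqref{Groups}, with their module structures, for every $R$. For (i) this is the invariance result of \cite[Section 5.4]{Hel}, and (ii) does not change \eqref{Completion}.

\subsection{Even Modules}
Let $[\alpha,\beta]_n$ be the group of morphisms $C_*(\alpha)\to C_*(\beta)$ of degree $n$ in the derived category of $A$. Equivariant Poincar\'e duality gives $[\alpha,\beta]_n=H_G^{\dim\beta-n}(\alpha\times\beta)$. For odd $n>0$ the only nonzero groups are therefore
\begin{equation}\label{Odd}
[S^2,G]_1=\Z,\qquad[G,G]_1=\Z/2,\qquad[\alpha,G]_3=\Z.
\end{equation}
The first is generated by the transfer of the circle bundle $G\to S^2$, which maps $H_2$ isomorphically to $H_3$ and maps $H_0$ onto $H_1=\Z/2$. The second is detected by $H_0\to H_1$ and the third by $H_0\to H_3$.

\begin{definition}
A filtered module $M$ is \emph{even} if $\gr_jM=0$ for odd $j$, while for even $j$ it is isomorphic in the derived category to a finite sum of modules $C_*(\alpha)[j]$ with $\alpha\in\{\pt,S^2,G\}$. Put
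\[ B_j=H_j(\gr_jM),\qquad T_j=H_{j+2}(\gr_jM),\qquad F_j=H_{j+3}(\gr_jM). \]
These groups are free on the point classes of all orbits, the fundamental classes of the spheres and the fundamental classes of the free orbits, respectively. We call $M$ \emph{reduced} if, in the spectral sequence of the filtration, $d^2$ vanishes on every $B_j$. A reduced module has invariants
\[ a=d^2\colon T_j\to F_{j-2},\qquad b=d^4\colon B_j\to F_{j-4}/a(T_{j-2}). \]
By the description of the transfer, $a$ is divisible by $2$.
\end{definition}

\begin{proposition}\label{Classification}
\begin{enumerate}[label=(\alph*)]
\item For any collection of orbits, finitely many at each even level, every pair $(a,b)$ with $a$ divisible by $2$ is realized by a reduced module.
\item Let $M,M'$ be reduced. If there are isomorphisms $\gr_jM\cong\gr_jM'$ in the derived category that respect $a$ and $b$, then $M\simeq M'$.
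\item Suppose that $F=F^0\oplus F^1$ as graded groups and that a lift $B\to F$ of $b$ maps the span of the point orbits onto $F^0$. Then deleting the $F^0$-components of $a$, and those of $b$ on the remaining orbits, gives an equivalent module.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Use $A$ for each free orbit and a nonnegatively graded semifree resolution for each abelian orbit. By \eqref{Odd} there are chain maps $\partial_2,\partial_4$ into the free orbits that represent $a$ and a lift of $b$, with $\partial_2$ supported on the spheres. Then $\partial_2\partial_2=\partial_2\partial_4=0$. The composites $\partial_4\partial_2$ and $\partial_4\partial_4$ have values in the cycles of $A$ of degree at least $4$, and these are zero. So we may add $\partial_2+\partial_4$ to the differential.

(b) Replace $M$ by an equivalent module with semifree graded pieces. We construct a filtered chain map $f=f_0+f_2+\cdots$, where $f_r$ lowers the level by $r$ and $f_0$ is given. The obstruction to finding $f_r$ lies in a product of groups $[\alpha,\beta]_{r-1}$. For $r=2$ it is detected by the difference of the differentials $d^2$, so it vanishes.

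For $r=4$ the obstruction is a homomorphism $B_j\to F'_{j-4}$. Its reduction modulo $a(T'_{j-2})$ is the difference of the maps $b$. Since $B_j$ is free, it therefore equals $a\circ s$ for some $s\colon B_j\to T'_{j-2}$. The map $s$ is induced by a morphism $\gr_jM\to\gr_{j-2}M'$ made from the composites $C_*(\alpha)\to\Z\to C_{*+2}(S^2)$ of augmentation and fundamental class. Adding this morphism to $f_2$ changes the obstruction by $\pm a\circ s$ and by a morphism of odd degree into spheres, which is zero. So $f_2$ can be chosen to make the obstruction vanish. There are no obstructions for $r\ge6$, and the series converges by completeness.

(c) The components of $b$ are removed by (b), using automorphisms of $\gr_j$ made from the augmentations $C_*(\alpha)\to C_*(\pt)$. Next, the generator of $[S^2,\pt]_{-2}=H^2_G(S^2)$ takes the value $\pm2$ on $[S^2]$. Let $\phi$ be a combination of such morphisms, from spheres to points two levels higher. Conjugating the model in (a) by $1+\phi$ changes the filtration by at most $2$, and replaces $\partial_2$ by $\partial_2+\partial_4\phi$. In this way we can add to $a$ any map with values in $2F^0$.
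\end{proof}

\begin{lemma}\label{Cancel}
Let $M$ be even, with each $\gr_jM$ an actual direct sum indexed by the orbits. Let $\mathcal B$ be a set of free orbits, and let $\beta\mapsto\lambda(\beta)$ assign to them distinct spheres with $j(\lambda(\beta))=j(\beta)+2$. Assume that at every level the matrix of $d^2$ from the classes $[\lambda(\beta)]$ to the classes $t_{\beta'}$, $\beta,\beta'\in\mathcal B$, is invertible. Lowering the filtration level of each $\lambda(\beta)$ by $2$ gives an equivalent even module in which every pair $\lambda(\beta),\beta$ is replaced by one sphere $\lambda(\beta)^\flat$ at level $j(\beta)$.

If $d^2[\lambda(\beta)]=\pm t_\beta$ for all $\beta\in\mathcal B$, then the point class of $\lambda(\beta)^\flat$ is $\pt_\beta$, and its fundamental class has leading term $2\pt_{\lambda(\beta)}$.
\end{lemma}
\begin{proof}
Differentials between distinct orbits lower the level by at least $2$, so the new filtration consists of submodules. A new graded piece is the cone of a morphism from the lowered spheres to the unlowered orbits of that level. By \eqref{Odd} this morphism is a matrix of transfers. After a change of basis among the free orbits it consists of one transfer for each lowered sphere. The Gysin triangle
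\[ C_*(S^2)[1]\to C_*(G)\to C_*(S^2)\to C_*(S^2)[2] \]
shows that the cone of the transfer is $C_*(S^2)$. The last map is the cap product with the Euler class, which is twice a generator. This gives the final assertion.
\end{proof}

\subsection{Towers}
Let $c$ be the point class or the fundamental class of an abelian orbit, in degree $i$. A \emph{chain} at $c$ with multipliers $(k_1,\dots,k_N)$ consists of free orbits at the levels $i-4,\dots,i-4N$, with differentials
\[ c\mapsto k_1t_1,\qquad\pt_1\mapsto k_2t_2,\qquad\dots,\qquad\pt_{N-1}\mapsto k_Nt_N. \]

\begin{definition}\label{Towers}
The \emph{towers} are the following reduced modules. Each has one abelian orbit, at level $0$, and no differentials other than those of the indicated chains.
\[ \def\arraystretch{1.25}
\begin{array}{|c|c|c|c|}\hline
\text{tower}&\text{orbit}&\text{chain at the point class}&\text{chain at }[S^2]\\ \hline
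P_N&\pt&(1,2,\dots,2),\text{ length }N&\\ \hline
S_N&S^2&(2,\dots,2),\text{ length }\lfloor N/2\rfloor&(2,\dots,2),\text{ length }\lceil N/2\rceil\\ \hline
S'_N&S^2&(2,\dots,2),\text{ length }N&\text{none}\\ \hline
P^{ex}&\pt&(1,4)&\\ \hline
S^{ex}&S^2&(4)&\text{none}\\ \hline
\end{array} \]
In particular $P_0=C_*(\pt)$ and $S_0=S'_0=C_*(S^2)$. The tower $S_N$ has one free orbit at each of the levels $-2,-4,\dots,-2N$.
\end{definition}

\section{Spherical Space Forms and Flat Connections}
In this section we list the groups and their two-dimensional representations, and attach each irreducible representation to an abelian one.

\subsection{Spherical Space Forms}
Let $\Gamma\subset U(2)$ be finite and act freely on $S^3$. Give $Y_\Gamma$ the round metric and the orientation of $S^3$ as the boundary of the ball. Let $\mu_k$ be the group of scalar $k$th roots of unity. If $\Gamma$ is not cyclic, its scalars form a group $\mu_{2m}$. By the classification \cite{Wolf,Sco}, $\Gamma$ is then conjugate to one of the following groups.
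\begin{itemize}
\item[(D)] The prism group of order $4mn$, where $n\ge2$ and $\gcd(m,n)=1$. It consists of the matrices
\[ \begin{pmatrix}u&0\\0&v\end{pmatrix}\text{ with }(uv)^m=(u/v)^n=1,\qquad
\begin{pmatrix}0&u\\v&0\end{pmatrix}\text{ with }-(uv)^m=(u/v)^n=1. \]
\item[(T)] A group with $m$ odd, $\Gamma/\mu_{2m}$ tetrahedral and abelianization of odd order. It is $T^*$ if $m=1$.
\item[(O)] $O^*\times\mu_m$ with $\gcd(m,6)=1$.
\item[(I)] $I^*\times\mu_m$ with $\gcd(m,30)=1$.
\end{itemize}

Choose $\delta\in\Hom(\Gamma,U(1))=H^2(Y_\Gamma;\Z)$ lifting $w_2(E)$. The gauge group in \cite{Mil} consists of the determinant one automorphisms of the corresponding $U(2)$-bundle. Hence the critical orbits, modulo the period $8$, form the set $\mathcal C$ of two-dimensional representations with determinant $\delta$. For a character $\chi$ put $\chi'=\delta\chi^{-1}$. The abelian elements of $\mathcal C$ are the sums $\chi\oplus\chi'$, and such an orbit is a point exactly when $\chi=\chi'$. By twisting with a character we may change $\delta$ by any square.

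\subsection{Covariants}
Let $V_d$ be the space of forms of degree $d$ in the coordinates $x,y$. A \emph{covariant of type $(\beta,\chi)$} is a nonzero equivariant polynomial map $s\colon\C^2\to\beta\chi^{-1}$. It is \emph{regular} if it is homogeneous and vanishes only at the origin. For irreducible $\beta$ let $d(\beta)\ge1$ be the least degree of a homogeneous covariant of type $(\beta,\chi)$, as $\chi$ varies.

A covariant of degree $d(\beta)$ is regular, because a common factor of its components could be divided out. It is unique of its type up to a scalar. Indeed, for independent $s,s'$ the form $s\wedge s'$ has a nontrivial zero, and a nonzero combination of $s$ and $s'$ vanishes there.

For the last three types we need the following facts about the binary polyhedral groups; see \cite{GSV} and \cite[Appendix A]{Hel}.
\begin{itemize}
\item[(T)] There is one irreducible in $\mathcal C$. It is a twist of the standard representation, so $d=1$.
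\item[(O)] We may take $\delta=1$ or $\delta=\sgn$. For $\delta=1$ there are two irreducibles, both twists of the standard representation. For $\delta=\sgn$ there is one irreducible $\rho$, and $d(\rho)=4$. As an $O^*$-module, $V_0\oplus\dots\oplus V_6$ contains each of $1$, $\rho$ and $\sgn$ exactly once, in degrees $0$, $4$ and $6$.
\item[(I)] We may take $\delta=1$. There are two irreducibles $\beta_1,\beta_2$. Their $I^*$-covariants are free modules over a polynomial ring on invariants of degrees $12$ and $20$. The generators have degrees $1,11,19,29$ and $7,13,17,23$, respectively.
\end{itemize}

Now let $\Gamma$ be a prism group. Let $\xi$ and $\kappa$ be the characters spanned by the forms $xy$ and $x^n+y^n$. Then $\sigma=\xi^m$ is the character of order two that is trivial on the diagonal matrices, $\kappa^2=\xi^n$, and the character group is $\langle\xi\rangle\sqcup\kappa\langle\xi\rangle$. Put $W_d=\langle x^d,y^d\rangle$. This representation has determinant $\sigma\xi^d$, is unchanged by twisting with $\sigma$, and is irreducible if $n\nmid d$. Moreover $W_{d+n}\cong\kappa W_d$, and $W_d\cong\kappa\xi^{d-n}W_{n-d}$ for $0<d<n$. Every irreducible of dimension two is induced from the diagonal subgroup, so it is a twist of some $W_d^*$.

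\begin{lemma}\label{Prism-Covariants}
Let $\Gamma$ be a prism group and let $\beta\in\mathcal C$ be irreducible. If there is a homogeneous covariant of type $(\beta,\chi)$ and degree $d$, then $\chi'\chi^{-1}=\sigma\xi^{-d}$. There is a regular one if and only if $\beta\cong\chi W_d^*$, and then $(x^d,y^d)$ is regular of this type.
\end{lemma}
\begin{proof}
Let $g$ be antidiagonal, so that $g^2$ is the scalar $\xi(g)^{-1}$. Since $\beta(g)$ is traceless, $\det\beta(g)=-\beta(g^2)$. Hence $\chi'\chi^{-1}(g)=-(\beta\chi^{-1})(g^2)=-\xi(g)^{-d}$, and such elements generate $\Gamma$. For the second claim, choose the components of the covariant to be eigenvectors of the diagonal subgroup. If the covariant is regular, one of them contains the monomial $x^d$. This identifies $\beta\chi^{-1}$ with $W_d^*$.
\end{proof}

Thus there are no irreducibles unless $\delta\in\langle\xi\rangle$. In that case write $\delta=\sigma\xi^r$, and for $l\equiv r\pmod2$ put
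\[ \chi_l=\xi^{(r+l)/2},\qquad\lambda_l=\chi_l\oplus\chi_l'=\chi_l\oplus\chi_{2m-l},\qquad\tau_l=\chi_lW_l^*. \]
The irreducibles are the $\tau_l$ with $0<l<n$, and $d(\tau_l)=\min(l,n-l)$. The abelian orbits with summands in $\langle\xi\rangle$ are the $\lambda_l$ with $-m\le l\le m$. We have $\lambda_{-l}=\sigma\lambda_l$, and $\lambda_l$ is a point exactly when $l=\pm m$. Twisting by $\kappa$ changes $r$ to $r+n$, exchanges these abelian orbits with the remaining ones, and exchanges $\tau_l$ with $\tau_{n-l}$. Every statement about the $\lambda_l$ therefore has a \emph{mirror image} for the remaining abelian orbits.

The next lemma follows by inspection of the four lists.

\begin{lemma}\label{Scalars}
The group $\mu_{2m}$ acts by the same character on all irreducibles in $\mathcal C$. Hence, if $(\beta,\chi)$ has a covariant of degree $d$ and $\beta,\beta'$ are irreducible, the homogeneous covariants of types $(\beta',\chi)$ and $(\beta',\chi')$ have degrees congruent to $d$ and $-d$ modulo $2m$, respectively. If $d=d(\beta)$ and $\beta'\ne\beta$, there is no regular covariant of type $(\beta',\chi)$ and degree $d$.
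\end{lemma}

\subsection{Arrangement of the Flat Connections}
\begin{definition}\label{Assignment}
For an irreducible $\beta$ choose $\chi$ such that $(\beta,\chi)$ has a covariant of degree $d(\beta)$, and put $\lambda(\beta)=\chi\oplus\chi'$. For prism groups we make the following choice. If $l\le n/2$, then $\lambda(\tau_l)=\lambda_{\bar l}$, where $\bar l\in[0,m]$ is the distance from $l$ to $2m\Z$. If $l>n/2$, we use the mirror image of this rule. For abelian $\lambda$ let $N(\lambda)$ be the number of irreducibles $\beta\in\mathcal C$ with $\lambda(\beta)=\lambda$.
\end{definition}

\section{Determination of Moduli Spaces and Differentials}
From now on flow lines and levels refer to $\Yb$. Flat connections are nondegenerate because $\Gamma$ is finite. The moduli spaces are regular because the vanishing theorem for instantons on $S^4$ \cite{AHS} passes to invariant parts. No perturbation is therefore needed.

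\subsection{The Holomorphic Description of Instantons}
The cylinder $\R\times\Yb$ is conformal to $(\C^2-0)/\Gamma$, with the flow running from infinity to the origin. Flow lines are thus $\Gamma$-invariant instantons on $S^4$; see \cite{Aus90} and \cite[Section 4]{Hel}. By Donaldson's theorem \cite{Don84}, instantons on $S^4$ framed at infinity correspond to holomorphic bundles on $\PP^2$ trivialized along the line at infinity $\Sigma_\infty$. The correspondence commutes with $U(2)$, dilations and changes of framing.

Taking fixed points, we identify the space $\cM(\alpha,\beta)$ of parametrized flow lines starting at $\pt_\alpha$ with the space of $\Gamma$-equivariant bundles $\cE$ on $\PP^2$ that are equipped with an isomorphism $\cE|_{\Sigma_\infty}\cong\alpha\otimes\cO$ and have fiber $\cE_0\cong\beta$ at the origin. The number $k=c_2(\cE)$ is proportional to the energy and is fixed by the two levels. The space $\cM(\alpha,\beta)$ is a complex manifold with tangent space $H^1(\End\cE(-1))^\Gamma$, and its complex dimension is half the index. All dimensions in this section are complex.

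For $\mathcal G=\cE$ or $\End\cE$, the groups $H^0$ and $H^2$ of $\mathcal G(-1)$ vanish. The holomorphic Lefschetz formula, applied to the difference of $\mathcal G(-1)$ and $\mathcal G_\infty\otimes\cO(-1)$, gives
\begin{equation}\label{Lefschetz}
\det(1-g^{-1})\,\tr\big(g\,|\,H^1(\mathcal G(-1))\big)=\tr(g\,|\,\mathcal G_\infty)-\tr(g\,|\,\mathcal G_0).
\end{equation}

Let $s$ be a covariant of type $(\beta,\chi)$ with finite zero scheme $Z$. Since $\cO(-1)$ has no cohomology, the Koszul extension on $\C^2$ extends uniquely to an extension
\begin{equation}\label{Serre}
0\to\chi\otimes\cO\to\cE_s\to\chi'\otimes I_Z\to0
\end{equation}
with a splitting along $\Sigma_\infty$. This is Serre's construction. It gives a flow line $\cE_s$ from $\chi\oplus\chi'$ to $\beta$.

\begin{proposition}\label{Grading}
Normalize the grading by $j(1\oplus\delta)=0$. Then all levels are even, and
\[ j(\alpha)\equiv J(\alpha)-J(1\oplus\delta)\pmod8,\qquad
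J(\alpha)=\frac2{|\Gamma|}\sum_{g\ne1}\frac{|\tr\alpha(g)|^2-4\tr\alpha(g)}{\det(1-g^{-1})}. \]
In particular $\CI(\Yb,E)$ is an even module.
\end{proposition}
\begin{proof}
The covariants of type $(\alpha,1)$ generate the fibers over $\C^2-0$, since $\Gamma$ acts freely there. A generic one therefore has finitely many zeros, and gives a flow line $\cE$ from $1\oplus\delta$ to $\alpha$. Its index is $2\dim H^1(\End\cE(-1))^\Gamma$. Subtract $8\dim H^1(\cE(-1))^\Gamma$ and compute both terms by averaging \eqref{Lefschetz}. The contributions of $g=1$ cancel, because the two cohomology groups have dimensions $4k$ and $k$.
\end{proof}

\subsection{Flow Lines from Abelian Orbits}
For the rest of this section $\Gamma$ is not cyclic. The group $\T$ of all unit scalars commutes with $\Gamma$, so it acts on $\cM(\alpha,\beta)$ and on $\cN(\alpha,\beta)$. On broken flow lines it acts diagonally.

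\begin{proposition}\label{Fixed}
Let $\beta$ be irreducible. A nonconstant flow line ending at $\beta$ is fixed by $\T$, up to change of framing, if and only if it is $\cE_s$ for a regular covariant $s$. This covariant is unique up to a scalar. If $s$ has type $(\beta,\chi)$ and degree $d$, then $k=d^2$, and $\T$ acts on the framing $\chi\oplus\chi'$ with relative weight $2d$. With $Q=\C[x,y]/(s)$, the tangent space at $\cE_s$ is isomorphic to
\begin{equation}\label{Tangent}
Q^\Gamma\oplus(Q\otimes\beta\chi^{-1})^\Gamma\oplus(Q\otimes\chi'\chi^{-1})^\Gamma.
\end{equation}
The parts of degree $i$ in the three summands have $\T$-weights $i$, $i-d$ and $i-2d$. All weights that occur are divisible by $2m$.
\end{proposition}
\begin{proof}
If $\cE$ is fixed, a finite cover of $\T$ acts on it and commutes with $\Gamma$. Since $\beta$ is irreducible, we may twist so that the action on $\cE_0$ is trivial. The invariant sections then identify $\cE|_{\C^2}$ with $\beta\otimes\cO$. An equivariant extension across $\Sigma_\infty$ is given by a filtration of $\beta\otimes\cO_{\PP^1}$, the filtration by order of growth. The filtration is nontrivial because $\cE$ is not flat. It therefore consists of an invariant line subbundle $\chi\otimes\cO(-d)$, that is, of a regular covariant. The orders of growth are determined by the triviality of $\cE|_{\Sigma_\infty}$, so $\cE=\cE_s$. The converse, the value of $k$ and the relative weight follow from \eqref{Serre}.

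Let $\mathsf q$ be the character of $\T$ on linear forms. Put $\mathsf u=\beta^*\chi\mathsf q^d$ and $\mathsf v=\det\mathsf u=\chi\chi'^{-1}\mathsf q^{2d}$. In the representation ring of $\Gamma\times\T$,
\[ \End\cE_\infty-\End\cE_0=2+\mathsf v+\mathsf v^{-1}-\mathsf u\mathsf u^*=(1-\mathsf u+\mathsf v)(1+\mathsf u^*+\mathsf v^{-1}). \]
By the Koszul resolution, the first factor is $\det(1-g^{-1})$ times the character of $Q$. Formula \eqref{Lefschetz} for $\Gamma\times\T$ now gives \eqref{Tangent} with the stated weights. The scalars $\mu_{2m}\subset\Gamma$ act with the same weights, which proves the last claim.
\end{proof}

Suppose that $\beta$ is irreducible, and that either $\alpha$ is a sphere and the index is $2$, or $\alpha$ is a point and the index is $4$. Then $\cN(\alpha,\beta)$ is a finite union of free $G_\alpha$-orbits. Each is preserved by $\T$, so it comes from a regular covariant. Each contributes $\pm t_\beta$ to the boundary of the fundamental class of $\alpha$.

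\begin{corollary}\label{Least}
Let $\beta$ be irreducible.
\begin{enumerate}[label=(\alph*)]
\item If $d(\beta)<m$, then $\lambda(\beta)$ is a sphere, joined to $\beta$ by exactly one unframed flow line of index $2$. The set $\mathcal B=\{\beta:d(\beta)<m\}$ satisfies the hypotheses of Lemma \ref{Cancel}.
\item If $d(\beta)=m$, then $\lambda(\beta)$ is a point, joined to $\beta$ by exactly one unframed flow line of index $4$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $s$ be the chosen covariant, of degree $d=d(\beta)$. The weights in \eqref{Tangent} lie in $[-2d,2d-2]$. The weight zero part consists of the constants and the covariants of degree $d$ modulo $s$, so it has dimension one. If $d<m$ no other weight is possible, and the index is $2$. If $d=m$, then $\chi=\chi'$. This follows from Lemma \ref{Prism-Covariants} for prism groups. In the other cases either $d=1$ and $\Gamma\subset\SU(2)$, or $\Gamma$ is of type (I) and characters are determined by their values on scalars. The weight $-2m$ then occurs once, and the index is $4$.

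By Lemma \ref{Scalars}, every other regular covariant giving a flow line from $\lambda(\beta)$ to an irreducible has degree greater than $d$, and so has greater energy. This proves the two counts. It also shows that $\lambda$ is injective on $\mathcal B$. Finally, order the elements of $\mathcal B$ at a given level by the real lift of the Chern--Simons functional. The matrix in Lemma \ref{Cancel} is then triangular with diagonal entries $\pm1$.
\end{proof}

Call a free orbit $\gamma$ \emph{clear} if no flow line of index $2$ from an abelian orbit ends at $\gamma$, and $h\colon\cN(\beta,\gamma)\to\gamma$ is null-homotopic on each circle whenever $\beta$ is free and the index is $2$. No differential $d^2$ has a component in a clear orbit.

Let $\gamma$ be clear and $j(\alpha)=j(\gamma)+4$. The boundary of $\cN(\alpha,\gamma)$ consists of tori $N_1\times N_2$, where $N_1\subset\cN(\alpha,\beta)$ and $N_2\subset\cN(\beta,\gamma)$ are circles and $\beta$ is free. On such a torus $h$ is the product of the end-point maps $h_1$ and $h_2$. Extend each $h_2$ over a disc $D$ and attach $N_1\times D$. We obtain a closed $3$-manifold $\widehat\cN(\alpha,\gamma)$ with a $G_\alpha$-equivariant map to $\gamma\cong G$. Let $n(\alpha,\gamma)$ be its degree.

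\begin{lemma}\label{Degree}
Let $\gamma$ be clear.
\begin{enumerate}[label=(\alph*)]
\item If $z=\sum k_\alpha\pt_\alpha$ and $d^2z=0$, then the coefficient of $t_\gamma$ in $d^4z$ is $\sum\pm k_\alpha n(\alpha,\gamma)$.
\item Let $\alpha=\chi\oplus\chi'$ be a sphere. The fixed points of $\T$ on the surface $\widehat\cN(\alpha,\gamma)/G_\alpha$ are the flow lines $\cE_s$ in $\cM(\alpha,\gamma)$ and the centers of the attached discs. Associate to a center the covariant of $N_1$. Put $x_p=2d$ or $x_p=-2d$ if the covariant of the fixed point $p$ has degree $d$ and belongs to $\chi$ or $\chi'$, respectively. If the fixed points are isolated, then
\[ 2n(\alpha,\gamma)=\sum\pm\frac{x_p-x_q}{w}. \]
The sum is over the spherical components of the surface, $p,q$ are the two fixed points of a component, and $\pm w$ is the tangent weight at either of them.
\end{enumerate}
\end{lemma}
\begin{proof}
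(a) In each free orbit $\beta$ two levels above $\gamma$, choose a $2$-chain $C$ bounding the $\beta$-component of $\partial z$. The $\gamma$-component of $d^4z$ is represented by $\sum\pm k_\alpha\cN(\alpha,\gamma)$ together with the chains $C\times N_2$. This cycle differs from $\sum\pm k_\alpha\widehat\cN(\alpha,\gamma)$ by the boundaries of the chains $C\times D$.

(b) The circle bundle $\widehat\cN\to\widehat\cN/G_\alpha$ is pulled back from $G\to S^2$ by a map of degree $\pm n(\alpha,\gamma)$. Its Euler number is therefore $\pm2n(\alpha,\gamma)$. By Proposition \ref{Fixed}, $\T$ rotates each $N_2$ nontrivially, and we extend the action radially over $D$. The same proposition gives the fixed points and shows that $\T$ acts on the fiber over $p$ with weight $x_p$. The assertion is now the localization formula for the Euler number.
\end{proof}

\subsection{Flow Lines between Irreducible Orbits}
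Let $\alpha$ and $\beta$ be irreducible and let $\cE\in\cM(\alpha,\beta)$. Let $X$ be the blow-up of $\PP^2$ at the origin, with exceptional curve $\Sigma_0$ and ruling $\pi\colon X\to\PP^1$. We pull $\cE$ back to $X$. We say that $\cE$ is \emph{jumping} if it is nontrivial on every fiber of $\pi$.

Place the base point on a fiber $\ell$ whose stabilizer in $\Gamma$ is $\mu_{2m}$. By Lemma \ref{Scalars}, a twist of $\cE|_\ell$ descends to a bundle $\bar\cE$ on $\bar\ell=\ell/\mu_{2m}\cong\PP^1$.

\begin{lemma}\label{Free-Line}
If $\dim\cM(\alpha,\beta)\le2$ and $\cE$ is not jumping, then $\bar\cE$ is trivial.
\end{lemma}
\begin{proof}
Since $\cE$ is trivial on the generic fiber, the tangent space is the space of invariant sections of the torsion sheaf $R^1\pi_*\End\cE(-\Sigma_\infty)$. Near $\ell$ the bundle descends to a family on $\bar\ell$ parametrized by a disc, and this family is trivial over the punctured disc. Extend it trivially to $\PP^1\times\bar\ell$. By Riemann--Roch the extension has $c_2\ge1$ if $\bar\cE$ is nontrivial, and the orbit of $\ell$ contributes $c_2(\End)=4c_2$ to the dimension of the tangent space.
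\end{proof}

Suppose that $\cE$ is jumping. The positive line subbundle on the generic fiber is unique, so its saturation is $\Gamma$-invariant. We obtain
\begin{equation}\label{HN}
0\to\cL\to\cE\to\cL'\otimes I_Z\to0,\qquad\cL=\chi\otimes\cO(c\Sigma_0-d\Sigma_\infty),\quad\cL'=\delta\cL^{-1},
\end{equation}
with $Z$ a finite local complete intersection and $c>d$. The restrictions to $\Sigma_0$ and $\Sigma_\infty$ are covariants of types $(\beta,\chi)$ and $(\alpha,\chi)$, of degrees $c$ and $d$. Hence $d\ge1$ and $c-d=2mq$ for some $q\ge1$. Put $\nu=\chi'\chi^{-1}$ and
\[ u_i=\dim(V_{2c-i-2}\otimes\Lambda^2V_1\otimes\nu)^\Gamma,\qquad v_i=\dim(V_{2c-i}\otimes\nu)^\Gamma. \]

\begin{lemma}\label{Jump-Dimension}
We have $u_0\ge1$, $u_{4mq}\ge1$ and
\[ \dim\cM(\alpha,\beta)=-1+\sum_{i=0}^{4mq}u_i+\sum_{i=1}^{4mq-1}v_i+r_Z, \]
where $r_Z=0$ if $Z$ is empty and $r_Z\ge1$ otherwise.
\end{lemma}
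\begin{proof}
The components of each of the two covariants are linearly independent forms of equal degree. Their Jacobians are therefore nonzero, which gives the inequalities.

Write $e(\cdot)$ and $e(\cdot,\cdot)$ for Euler characteristics of invariant cohomology and invariant Ext groups. Restriction to $\Sigma_\infty$ gives $\dim\cM=1-e(\cE,\cE)$, because $\alpha$ is irreducible. Put $\cK=\cL\otimes\cL'^{-1}$. The normal bundle $N_Z$ has determinant $\cK^{-1}|_Z$, so the Koszul resolution gives
\begin{align*}
e(\cL,\cL)&=1,& e(\cL,\cL'I_Z)&=e(\cK^{-1})-e(\cK^{-1}|_Z),\\
e(I_Z,I_Z)&=1-e(N_Z),& e(\cL'I_Z,\cL)&=e(\cK)-e(\cO_Z).
\end{align*}
Thus $\dim\cM=-1-e(\cK)-e(\cK^{-1})+r_Z$, with $r_Z=e(\cO_Z)+e(N_Z)+e(\cK^{-1}|_Z)$. The three terms of $r_Z$ are nonnegative, and the first is positive if $Z\ne\emptyset$. The only nonzero direct images of $\cK^{\pm1}$ are
\[ \pi_*\cK=\bigoplus_{i=0}^{4mq}\nu^{-1}\otimes\cO(i-2c),\qquad R^1\pi_*\cK^{-1}=\bigoplus_{i=1}^{4mq-1}\nu\otimes\cO(2c-i). \]
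Serre duality on $\PP^1$ gives $-e(\cK)=\sum u_i$, and directly $-e(\cK^{-1})=\sum v_i$.
\end{proof}

\begin{proposition}\label{Prism-Jumps}
Let $\Gamma$ be a prism group. There are no jumping flow lines of index $2$. Jumping flow lines of index $4$ from $\tau_l$ to $\tau_{l'}$ exist exactly when $|l-l'|=2m$. They then form two circles in $\cN(\tau_l,\tau_{l'})$, each an orbit of $\T/\mu_{2m}$ with stabilizer $\{\pm1\}$. On a normal disc $\Delta$ this stabilizer acts by $z\mapsto\pm z$, and the bundles $\bar\cE_z$, $z\in\Delta$, form a versal deformation of $\cO(1)\oplus\cO(-1)$.
\end{proposition}
\begin{proof}
We have $\nu=\sigma\xi^{-c}$ by Lemma \ref{Prism-Covariants}, and $\Lambda^2V_1=\sigma\xi$. Let $0\le t\le2q$. For even $t$ the form $(xy)^{c-mt-1}$ shows that $u_{2mt}\ge1$. For odd $t$ the form $(xy)^{c-mt}$ shows that $v_{2mt}\ge1$. Hence
\[ \dim\cM\ge2q+r_Z. \]
This excludes dimension one. In dimension two it forces $q=1$, $Z=\emptyset$ and $u_0=1$. Both covariants are then regular, so $\alpha=\chi W_d^*$ and $\beta=\chi W_c^*$ with $c=d+2m$. If $c>n$, the form $(xy)^{c-1-n}(x^{2n}+y^{2n})$ would give $u_0\ge2$. As $n\nmid c$, we conclude that $c<n$. For $\chi\in\langle\xi\rangle$ this means that $l=d$, $l'=l+2m$ and $\chi\in\{\chi_l,\sigma\chi_l\}$. The other characters give the mirror image.

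Conversely, fix such $\chi,d,c$. A semi-invariant of degree less than $2n$ with character in $\langle\xi\rangle$ is a multiple of a power of $xy$. So $u_0=v_{2m}=u_{4m}=1$, all other terms vanish, and the dimension is two. The extensions \eqref{HN} are classified by $H^1(\cK)^\Gamma=\C^2$, and the two coordinates are the restrictions to $\Sigma_0$ and $\Sigma_\infty$. These restrictions are the bundles $\beta\otimes\cO$ and $\alpha\otimes\cO$ exactly when both coordinates are nonzero, and the extension then descends to $\PP^2$. Modulo scalars we get one copy of $\C^*$, on which $\T$ acts with weight $\pm4m$. This gives one circle for each of the two characters, with the stated stabilizer.

It remains to study the normal direction. The restriction map from the tangent space to $H^1(\bar\ell,\End\bar\cE)=\C$ factors as
\[ H^1(\End\cE(-\Sigma_\infty))^\Gamma\to H^1(\cK^{-1}(-\Sigma_\infty))^\Gamma\to H^1(\cK^{-1})^\Gamma\to H^1(\bar\ell,\cO(-2)). \]
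The first map is onto because $H^2$ vanishes for $\cO(-\Sigma_\infty)$ and $\cK(-\Sigma_\infty)$. The second is onto because $\cK^{-1}$ has positive degree on $\Sigma_\infty$. The third evaluates the generator $(xy)^{c-m}$ at $\ell$, so it is an isomorphism. This proves versality. Finally, the stabilizer acts on $\bar\ell$ by a half turn. Its lift that is trivial over the origin acts by $-1$ on $H^1(\bar\ell,\cO(-2))$.
\end{proof}

We now compare parallel transport with holomorphic transport. Regard $h(\cE)$ as a projective isomorphism from $\cE_\infty$ to $\cE_0$, and so as an element of $G\subset G^\C=\mathrm{PGL}_2(\C)$. If $\bar\cE$ is trivial, its holomorphic sections give a second such isomorphism $g(\cE)\in G^\C$. Unlike $h$, the map $g$ is invariant under $\T$. There is a canonical path from $h(\cE)$ to $g(\cE)$: use holomorphic transport from infinity to a point of the base ray, and parallel transport from that point on.

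These paths extend continuously to broken flow lines both of whose pieces are trivial on $\bar\ell$, where they become the concatenation of the paths of the pieces. Indeed, triviality of $\bar\cE$ is the invertibility of a Cauchy--Riemann operator on the cylinder $\R\times S^1$, with a weight that allows a limit at one end and forces decay at the other. By linear gluing \cite[Chapter 3]{Don02}, operators glued from two invertible ones along a long neck are uniformly invertible, and the normalized holomorphic frames converge to those of the pieces.

\begin{proposition}\label{Irreducible-Degrees}
\begin{enumerate}[label=(\alph*)]
\item On a circle of non-jumping flow lines of index $2$ between irreducibles, $h$ is null-homotopic.
\item Let $\Gamma$ be a prism group and suppose that $\tau_{l'}$ is clear. If $|l-l'|=2m$, then there are flow lines of index $4$ from $\tau_l$ to $\tau_{l'}$, and $n(\tau_l,\tau_{l'})=\pm2$. For every other irreducible four levels above $\tau_{l'}$ the degree is zero.
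\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma \ref{Free-Line}, $h$ is homotopic to $g$ in $G^\C\simeq G$. By Proposition \ref{Fixed}, $\T$ acts transitively on the circle, so $g$ is constant.

(b) Let $\omega$ be the bi-invariant holomorphic $3$-form on $G^\C$ with $\int_G\omega=1$. Remove an invariant solid torus around each jumping circle. On the rest of $\cN$ deform $h$ to $g$. If the discs $D$ are chosen using the null-homotopies in (a), the deformation extends over each $N_1\times D$ and ends in a constant map there. Moreover $g^*\omega=0$, since $g$ is $\T$-invariant. The degree is therefore a sum of local terms, one for each removed solid torus $W$. Such a term is the integral of $\omega$ over $h|_W$ and over the homotopy on $\partial W$.

To evaluate it, pass to the double cover $(\T/\mu_{2m})\times\Delta$ of $W$. There $h$ is the clutching function of the family $\bar\cE_z$ over $\Delta\times\bar\ell$, with respect to the radial trivializations from the two poles. Over $\partial\Delta\times\bar\ell$ the family is trivialized holomorphically. Its relative second Chern number is the number of jumping lines counted with multiplicity, which is one by versality. The relative Pontryagin number of the adjoint bundle is thus $-4$. A clutching function of degree $e$ into $\SO(3)$ gives Pontryagin number $\pm2e$. The local term is therefore $\pm2$ on the double cover and $\pm1$ on $W$. Its sign is universal with respect to the complex orientation of $\cM$.

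The two terms have the same sign provided that the two circles lie in one component of $\cN$. To see that they do, lift $g$ to $\mathrm{SL}_2(\C)$ on $\Delta-0$. Write the versal family with transition matrix $\left(\begin{smallmatrix}w&z\\0&w^{-1}\end{smallmatrix}\right)$, where $w$ is a coordinate on $\bar\ell$. Its holomorphic transport is $\left(\begin{smallmatrix}0&-z\\z^{-1}&0\end{smallmatrix}\right)$, so the lift has a simple pole. Invariance gives $g(-z)=\pm g(z)$, and the pole forces the minus sign. Hence $g$ maps the circle $\partial W/\T$ to the nonzero element of $H_1(G^\C)=\Z/2$. Now take a component of $\cN$, remove its solid tori $W$ and divide by $\T$. We get a compact surface mapping to $G^\C$, and the map is constant on the boundary circles that come from broken flow lines. The number of remaining boundary circles must therefore be even.
\end{proof}

\begin{proposition}\label{Prism-Abelian}
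Let $\Gamma$ be a prism group with $n\ge2m$. Up to mirror images, the only flow lines of index $2$ from abelian to irreducible orbits are one from each of $\lambda_{\pm l}$ to $\tau_l$, for $0<l<m$. The orbits $\tau_l$ with $m\le l\le n-m$ are clear. Up to mirror images, the nonzero degrees from abelian orbits to these orbits are
\[ n(\lambda_{\pm m},\tau_m)=\pm1,\qquad n(\lambda_{\pm l},\tau_{2m-l})=\pm1\quad(0<l<m),\qquad n(\lambda_0,\tau_{2m})=\pm2, \]
whenever the target lies in that range.
\end{proposition}
\begin{proof}
The graded character of $Q$ depends only on the type and degree of $s$. By Lemma \ref{Prism-Covariants} we may therefore evaluate \eqref{Tangent} at $s=(x^d,y^d)$. The first summand contains $1$, and contains $(xy)^{2m}$ if $d>2m$. The third contains $(xy)^{d-m}$ if $d\ge m$. So the dimension is at least three if $d>2m$.

If $d\le2m$, then $d<n$. Two monomials $x^iy^j$ with the same character on the diagonal subgroup have the same value of $i-j$ modulo $2n$. It follows that $s$ is unique up to a scalar and that \eqref{Tangent} has no further elements. The dimension is thus one for $d<m$. It is two for $m\le d\le2m$, and the nonzero weight is then $-2m$. This gives the flow lines of index $2$ and the degrees from points. Clearness follows from Propositions \ref{Prism-Jumps} and \ref{Irreducible-Degrees}(a).

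Now apply Lemma \ref{Degree}(b). For $\lambda_{\pm l}$ with $0<l<m$, all centers of discs have $x_p=2l$, so components whose fixed points are both centers contribute zero. There is one other fixed point, and it occurs for the target $\tau_{2m-l}$. It has $x_q=-2(2m-l)$ and $w=2m$. Its component contributes $\pm4m/2m=\pm2$. For $\lambda_0$ there are no discs and there are two fixed points, both for the target $\tau_{2m}$. They have $x=\pm4m$ and $w=2m$, and contribute $\pm4$.
\end{proof}

\section{The Structure of \texorpdfstring{$\CI(\Yb,E)$}{the Floer Complex}}\label{Sec-Structure}
For an abelian $\lambda\in\mathcal C$ let $N=N(\lambda)$ be as in Definition \ref{Assignment}, and put
\[ \cT_\lambda=\begin{cases}
P_N&\text{if $\lambda$ is a point,}\\
S_{N-1}[-2]&\text{if $\lambda=\lambda(\beta)$ for some $\beta$ with $d(\beta)<m$,}\\
S'_N&\text{for the remaining spheres.}
\end{cases} \]
We make two exceptions, in each of which there is only one abelian orbit. For $\Gamma=I^*$ put $\cT_\lambda=P^{ex}$. For $\Gamma=O^*$ and $E$ nontrivial put $\cT_\lambda=S^{ex}$.

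\begin{theorem}\label{Main}
Let $\Gamma\subset U(2)$ be any finite group acting freely on $S^3$, and let $E$ be any $\SO(3)$-bundle over $\Yb$. There is an equivalence of filtered $C_*(\SO(3);\Z)$-modules
\[ \CI(\Yb,E;\Z)\simeq\bigoplus_{\lambda\in\mathcal C\text{ abelian}}\ \bigoplus_{s\in\Z}\cT_\lambda[j(\lambda)+8s], \]
where $j$ is given by Proposition \ref{Grading}.
\end{theorem}
\begin{proof}
By Corollary \ref{Least} we may apply Lemma \ref{Cancel} to the irreducibles with $d(\beta)<m$. Call the resulting even module $M$. If no free orbit survives, then $M$ is reduced with $a=b=0$, and the theorem follows from Proposition \ref{Classification}(b). This covers the cyclic groups, the prism groups with $n<2m$ or $\delta\notin\langle\xi\rangle$, and all groups of types (T), (O), (I) other than $T^*$, $O^*$, $I^*$ and $I^*\times\mu_7$. In the remaining cases we will use that $M$ is reduced as soon as the surviving free orbits are clear.

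\smallskip
\textbf{$T^*$, $O^*$, $I^*$ with the trivial bundle.} By \cite{Aus95} and \cite[Lemma 4.17, Proposition 4.25]{Hel}, all levels are divisible by $4$, and up to signs the degrees of the end-point maps give
\begin{align*}
T^*&:\quad\theta\mapsto t_\alpha,\quad\pt_\lambda\mapsto3t_\alpha,\\
O^*&:\quad\theta\mapsto t_\alpha,\quad\eta\mapsto t_\beta,\quad\pt_\alpha\mapsto3t_\beta,\quad\pt_\beta\mapsto3t_\alpha,\\
I^*&:\quad\theta\mapsto t_{\beta_1},\quad\pt_{\beta_1}\mapsto4t_{\beta_2},\quad\pt_{\beta_2}\mapsto3t_{\beta_1}.
\end{align*}
Here $\theta,\eta$ are points and $\lambda$ is a sphere. Proposition \ref{Classification}(c) removes the coefficients $3$. What remains is the asserted sum.

\smallskip
\textbf{$O^*$ with the nontrivial bundle.} The orbits are $\lambda=1\oplus\sgn$ and $\rho$. There is one regular covariant of degree $4$ for each summand of $\lambda$. At either of them \eqref{Tangent} has dimension two, with weights $0$ and $6-8=-2$. All levels are therefore divisible by $4$, and $\rho$ is clear. Lemma \ref{Degree}(b) gives $2n(\lambda,\rho)=\pm(8+8)/2$. This is the tower $S^{ex}$.

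\smallskip
\textbf{$I^*\times\mu_7$.} Only $\beta_2$ survives. We claim that it is clear. A flow line of index $2$ from an abelian orbit would come from a regular covariant that is unique in its degree $d$, by the weight zero part of \eqref{Tangent}. Such a covariant is not a multiple of an invariant of positive degree, so $d\in\{7,13,17,23\}$. There is then an invariant of degree $2d-14\in\{0,12,20,32\}$. It is nonzero in $Q$, because $\beta_2$ does not occur in $V_{d-14}$. So the third summand of \eqref{Tangent} is nonzero, and the index is at least $4$.

Next consider a jumping flow line ending at $\beta_2$. It has $c\ge15$, and $\beta_2$ occurs in $V_c$. Hence $c$ is odd and $c\ne15,21$. It follows that $2c-14$ is a sum of copies of $12$ and $20$, so $v_{14}\ge1$. By Lemma \ref{Jump-Dimension} the index is at least $4$. Proposition \ref{Irreducible-Degrees}(a) now proves the claim. Thus $M$ is reduced. By Corollary \ref{Least}(b) the point orbit maps to $\pm t_{\beta_2}$, and Proposition \ref{Classification}(c) removes all other differentials.

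\smallskip
\textbf{Prism groups with $n\ge2m$ and $\delta=\sigma\xi^r$.} By Proposition \ref{Prism-Abelian} the module $M$ is reduced. For $-m<l<n+m$ with $l\equiv r\pmod2$ define classes $c_l$ as follows. If $m\le l\le n-m$, then $c_l$ is the point class of $\tau_l$. If $0<l<m$, then $c_l$ and $c_{-l}$ are the point class and the fundamental class of $\lambda_l^\flat$. The class $c_0$ is the point class of $\lambda_0$. For $l>n-m$ take mirror images. Write $t_l=t_{\tau_l}$ for $m\le l\le n-m$, and $t_l=0$ otherwise. Lemmas \ref{Cancel} and \ref{Degree}(a) and Propositions \ref{Irreducible-Degrees} and \ref{Prism-Abelian} show that $a$ and $b$ are given on these classes by the single formula
\begin{equation}\label{Path}
c_l\mapsto\pm2t_{l-2m}\pm2t_{l+2m}.
\end{equation}

We describe the other generators up to mirror images. The points $\lambda_{\pm m}$ map to $\pm t_m$, and $a[\lambda_0]=0$. For $0<l<m$ we have $a[\lambda_{-l}]=0$. The point class of $\lambda_{-l}$ is represented by the $d^2$-cycle $\pt_{\lambda_{-l}}+\pt_{\lambda_l}$ of the original complex. It maps to $(\pm1\pm1)t_{2m-l}$, which lies in the image of $a$. So the spheres $\lambda_{-l}$ split off, and we disregard them.

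Let $F^0$ be spanned by those of $t_m,t_{n-m}$ that occur, and work modulo $F^0$ for the moment. Let $L$ be the graded group spanned by the $c_l$ and their translates. Put $d(c_l)=\min(l,n-l)$, and let $L'$ and $L''$ be spanned by the generators with $d\le m$ and $d>m$. If we identify $t_l$ with $c_l$, then \eqref{Path} is $2D$ for a map $D\colon L\to L''$.

Call $c_l$ \emph{left} if $l\le n/2$, and \emph{right} otherwise. The left generators form strings $c_l,c_{l+2m},c_{l+4m},\dots$ beginning in $L'$, and the right generators form strings in the opposite direction. Let $D_0$ send each generator to the next one in its string, and the last one to zero. By Definitions \ref{Towers} and \ref{Assignment}, the asserted sum of towers has differential $2D_0$, together with the maps from the points onto $F^0$.

We first conjugate $D$ to $D_0$. If $c$ is last in its string, let $f_c\colon L\to\Z$ be its coordinate function. If $c^-$ precedes $c$, put $f_{c^-}=f_c\circ D$. Suppose that $c_l$ is left and lies $p$ steps before the end of its string. Then $f_{c_l}(c_l)=\pm1$, and $f_{c_l}$ is supported on the $c_{l'}$ with
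\[ l\le l'\le l+4mp\le n-l. \]
The mirror statement holds for right generators, with the last inequality strict. Order the generators by $d$, putting left before right in case of equality. Then $\psi(z)=\sum_cf_c(z)c$ sends each generator to plus or minus itself and a combination of earlier ones. So $\psi$ is an automorphism of $L$ preserving $L'$, and by construction
\[ \psi D\equiv D_0\psi\pmod{L'}. \]

It remains to realize this change of basis on $\gr M$. By triangularity, $\psi$ sends fundamental classes of spheres ($d<0$) to combinations of such classes. It sends point classes of spheres ($0\le d<m$) to combinations of classes of spheres. Its components from point classes to fundamental classes may be dropped, since they affect $b$ only by the image of $a$.

On the spheres $\lambda_l^\flat$ and their mirror images, $\psi$ has one invertible block for the point classes and another for the fundamental classes. We need these to be equal. The strings beginning at the fundamental classes all have the same length unless $n/2\in(-m,0)+2m\Z$. Those beginning at the point classes all have the same length unless $n/2\in(0,m)+2m\Z$. Hence one of the two families consists of strings of equal length. Any invertible degree-preserving matrix acts on that family by an automorphism of $(L,D_0)$. Composing $\psi$ with such an automorphism makes the two blocks equal.

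Extend $\psi$ to the fundamental classes of $\lambda_0$ and its mirror image, and define its components into these classes, by copying the entries for the point classes. This respects $a$, since these two classes lie in the kernel of $a$ and are mapped into their own span. Now $\psi$ acts by a single integer matrix on all the spheres under consideration, so it is realized there by multiples of the identity of $C_*(S^2)$. On a free orbit any value of the point class is realized by a morphism. We let $\psi$ fix the point orbits, and obtain an automorphism of $\gr M$ preserving $F^0$.

By Proposition \ref{Classification}(b), we may thus assume that the differential is $2D_0$ modulo $F^0$ and that the points map onto $F^0$. Part (c) removes the other components in $F^0$. Two surjections from the span of the points onto $F^0$ differ by an automorphism, so a change of basis among the points completes the proof.
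\end{proof}

\begin{example}
Take the prism group with $(m,n)=(2,9)$ and the trivial bundle, so that $r=2$. The irreducibles are $\tau_2,\tau_4,\tau_6,\tau_8$, with $d=2,4,3,1$. There are two points and three spheres. The five towers are $P_1$, $P_0$, $S'_1$, $S_1[-2]$ and $S'_0$.
\end{example}

\section{Calculations for Spherical Space Forms}\label{Sec-Calc}
For a graded module $X$ put $X^{\mathrm{per}}=\prod_{s<0}X[8s]\oplus\bigoplus_{s\ge0}X[8s]$. Theorem \ref{Main} and \eqref{Completion} give, for every PID $R$ and $\bullet\in\{+,-,\infty\}$, an isomorphism
\begin{equation}\label{Sum}
I^\bullet(\Yb,E;R)\cong\Big(\bigoplus_\lambda H^\bullet(\cT_\lambda;R)[j(\lambda)]\Big)^{\mathrm{per}}
\end{equation}
of modules over $\Lambda=H^{-*}(BG;R)$. It therefore suffices to treat the towers. We have $\Lambda=R[p_1,\se]/(2\se)$, with $|p_1|=-4$ and $|\se|=-3$, unless $R$ has characteristic $2$. In that case $\Lambda=R[w_2,w_3]$. For an orbit, $H^+(\alpha)=H^G_*(\alpha)$ and $H^-(\alpha)=H_G^{\dim\alpha-*}(\alpha)$; see \cite[Appendix A]{Mil}. In particular $H^-(S^2)=R[\zeta][2]$, where $|\zeta|=-2$ and $p_1$ acts as $\zeta^2$.

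In characteristic $2$ all multipliers other than $1$ vanish. Every tower then splits as a sum of free orbits and one of $C_*(\pt)$, $C_*(S^2)$ and $P_1$.

\subsection{The Case \texorpdfstring{$\widetilde I$}{I-tilde}}
\begin{theorem}\label{Tilde}
Let $n_=$ and $n_>$ be the numbers of irreducibles in $\mathcal C$ with $d(\beta)=m$ and $d(\beta)>m$. Summed over one period,
\[ \widetilde I(\Yb,E;\Z)\cong\Z^{|H_1(Y_\Gamma)|}\oplus(\Z/2)^{n_=+2n_>}, \]
except that one summand $\Z/2$ is replaced by $\Z/4$ in the two exceptional cases. The cases with nonzero torsion are exactly the following.
\[ \def\arraystretch{1.2}
\begin{array}{|c|c|c|}\hline
\Gamma&E&\text{torsion}\\ \hline
\text{prism},\ n>2m&\delta\in\langle\xi\rangle&(\Z/2)^{n-2m}\\ \hline
\text{prism},\ (m,n)=(1,2)&\text{trivial}&\Z/2\\ \hline
T^*\text{ or }I^*\times\mu_7&\text{trivial}&\Z/2\\ \hline
O^*&\text{trivial}&(\Z/2)^2\\ \hline
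O^*&\text{nontrivial}&\Z/2\oplus\Z/4\\ \hline
I^*&\text{trivial}&(\Z/2)^2\oplus\Z/4\\ \hline
\end{array} \]
\end{theorem}
\begin{proof}
A class of degree $i$ of an abelian orbit, with a chain of length $N$, contributes $\Z$ in degree $i-4N$. A free orbit at level $j$ with multiplier $k$ contributes $\Z/2$ in degree $j+1$ and $\Z/k$ in degree $j+3$. Within a tower these degrees are distinct, so there are no extensions. The multiplier is $1$ exactly when $d(\beta)=m$. For a prism group with $n>2m$, the number $n_=+2n_>$ counts the $l\equiv r\pmod 2$ in $[m,n-m]$, with interior points counted twice. This gives $n-2m$. The other entries follow from the lists in Section 3.
\end{proof}

\begin{remark}
Up to orientation, the surgeries $1,2,3,\frac72,4$ on the right-handed trefoil have groups $I^*$, $O^*$, $T^*$, $I^*\times\mu_7$ and the prism group with $(m,n)=(1,3)$. Over $\Z/2$ the theorem gives the dimensions $7,6,5,9,6$ for the trivial bundle, and $6,4$ for the two nontrivial bundles. These agree with the dimensions of $I^\#$ obtained from surgery triangles in \cite{GME}.
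\end{remark}

\subsection{The Case \texorpdfstring{$I^+$}{I-plus}}
Write $g_i$ for the generator of $H^+$ of the $i$th free orbit in a chain. We keep the name $t_i$ for the generator of $H^-(G)=H_3(G)$.

\begin{lemma}\label{p1}
Along a chain with multipliers $(k_1,\dots,k_N)$ at $c$, we have, up to signs,
\[ p_1\cdot c=2k_1g_1,\qquad p_1\cdot g_i=2k_{i+1}g_{i+1} \]
in $H^+$. In $H^-$ of the submodule of free orbits, $p_1\cdot t_i=\pm2k_{i+1}t_{i+1}$.
\end{lemma}
\begin{proof}
Each coefficient is determined by a subquotient with two orbits. The class $c$ is the image of the point class under a morphism from a free orbit, so we may assume that both orbits are free. By naturality the coefficient is then a universal multiple of the multiplier. The free $G$-manifold $\R P^7=G\cup(D^4\times G)$ has multiplier $2$, the degree of $S^3\to G$. Its quotient is $S^4$, and the bundle has Pontryagin number $\pm4$. The universal factor is therefore $\pm2$.
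\end{proof}

\begin{theorem}
Let $\cT$ be a tower with abelian orbit $\lambda$. As an $R$-module,
\[ H^+(\cT;R)=H_*^G(\lambda;R)\oplus\bigoplus R\cdot g, \]
with one generator $g$ at the level of each free orbit. In characteristic $2$ this is a sum of $\Lambda$-modules, with trivial action on the generators $g$. Otherwise the action of $\Lambda$ is the usual one on $H^G_*(\lambda;R)$ together with the terms
\[ p_1\cdot\pt_\lambda=2k_1g_1,\qquad p_1\cdot y=k_1g_1,\qquad p_1\cdot g_i=2k_{i+1}g_{i+1}. \]
The first formula refers to the chain at the point class. The second refers to the chain at $[S^2]$, and $y$ generates $H_2^G(S^2)$.
\end{theorem}
\begin{proof}
The free orbits form a submodule whose $H^+$ lies in even degrees at most $-2$. The quotient has $H^+$ in nonnegative degrees, so the connecting map vanishes. The class $\se$ cannot map into the submodule, by parity and because $H_1^G(\lambda)=0$. The formulas for $p_1$ follow from Lemma \ref{p1} over $\Z$, since $[S^2]=\pm2y$; the signs are absorbed in the generators. In characteristic $2$ only $P_1$ has to be considered. Its generator $g_1$ has degree $-4$, so neither $w_2$ nor $w_3$ can reach it.
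\end{proof}

\subsection{The Case \texorpdfstring{$I^-$}{I-minus}}
Here we number the free orbits of a tower by decreasing level. Thus $|t_i|=3-2i$ in $S_N$, and $|t_i|=3-4i$ in the other towers. We set $t_i=0$ if there is no such orbit.

\begin{theorem}
If $R$ does not have characteristic $2$, then $H^-(\cT;R)=K\oplus C$ as $R[p_1]$-modules, according to the following table.
\[ \def\arraystretch{1.35}
\begin{array}{|c|c|c|c|}\hline
\cT&K&C&\text{products}\\ \hline
P_N&(p_1^N,\se)\subset\Lambda&\bigoplus_{i=1}^N(R/4^{i-1})\,t_i&p_1t_i=4t_{i+1}\\ \hline
S_N&\zeta^NR[\zeta][2]&\bigoplus_{i=1}^N(R/2^i)\,t_i&p_1t_i=4t_{i+2}\\ \hline
S'_N&R[p_1]\{1,\zeta^{2N+1}\}[2]&\bigoplus_{i=1}^N(R/4^i)\,t_i&p_1t_i=4t_{i+1},\ \ \se\cdot1=2t_1\\ \hline
P^{ex}&(p_1^2,\se)\subset\Lambda&(R/8)\,t_2&\\ \hline
S^{ex}&R[p_1]\{1,\zeta^3\}[2]&(R/8)\,t_1&\se\cdot1=4t_1\\ \hline
\end{array} \]
The class $\se$ acts by multiplication on the two ideals. It annihilates all other $R[p_1]$-generators for which no product is displayed.

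If $R$ has characteristic $2$, then $H^-(\cT;R)$ is the direct sum of one trivial module $R\cdot t_i$ for each even multiplier and one further module. The latter is $\Lambda$ for $P_0$, the ideal $(w_2,w_3)$ for the other towers on a point, and $R[\zeta][2]$ for the towers on a sphere. On $R[\zeta]$ the class $w_2$ acts as $\zeta$ and $w_3$ acts as zero.
\end{theorem}
\begin{proof}
Let $\Phi\colon H^-(\lambda)\to\bigoplus R\cdot t_i$ be the connecting map of the submodule of free orbits. It is $\Lambda$-linear, and there is an exact sequence
\[ 0\to\operatorname{coker}\Phi\to H^-(\cT)\to\ker\Phi\to0. \]
The forgetful map $H^-(\lambda)\to H_*(\lambda)$ sends $1$ to the fundamental class and $\zeta$ to $\pm2\pt$. Comparing with the ordinary connecting map gives $\Phi(1)$ and $\Phi(\zeta)$. In characteristic $2$ this gives $H^-(P_1)=(w_2,w_3)$, and the splitting of the towers proves the last assertion.

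In the other characteristics $\se$ acts trivially on $\bigoplus R\cdot t_i$ by parity, so $\Phi$ vanishes on multiples of $\se$. By Lemma \ref{p1}, and after adjusting the signs of the $t_i$, the nonzero values of $\Phi$ on monomials are
\[ P_N:\ p_1^{i-1}\mapsto4^{i-1}t_i,\qquad S_N:\ \zeta^{i-1}\mapsto2^it_i,\qquad S'_N:\ \zeta^{2i-1}\mapsto4^it_i\qquad(1\le i\le N), \]
\[ P^{ex}:\ 1\mapsto t_1,\ \ p_1\mapsto8t_2,\qquad\qquad S^{ex}:\ \zeta\mapsto8t_1. \]
Hence $\ker\Phi=K$ and $\operatorname{coker}\Phi=C$.

For a tower on a point, $K$ has a presentation over $\Lambda$ with generators $p_1^N,\se$ and relations $2\se=0$ and $\se\cdot p_1^N=p_1^N\cdot\se$. These all have degree $0$ or $1$ modulo $4$, whereas $C$ lies in degree $3$ modulo $4$. So the sequence splits over $\Lambda$. For a tower on a sphere it splits over $R[p_1]$ by parity. For degree reasons the only generator on which $\se$ can then be nonzero is the class $1$ of $S'_N$ or $S^{ex}$. To compute this product work over $\Z$. Since $\se$ is the Bockstein of $w_2$, the class $\se\cdot1$ is the Bockstein of $w_2\cdot1=\zeta$. An integral lift of $\zeta$ has boundary $\Phi(\zeta)=2k_1t_1$. Therefore $\se\cdot1=k_1t_1$.
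\end{proof}

If $2$ is invertible, then $C=0$ and $\se=0$. For $\Gamma\subset\SU(2)$ and the trivial bundle, \eqref{Sum} then reduces to the free modules found in \cite[Section 6.2]{Hel}.

\subsection{The Case \texorpdfstring{$I^\infty$}{I-infinity}}
\begin{theorem}
For every PID $R$ there is an isomorphism of $\Lambda$-modules
\[ I^\infty(\Yb,E;R)\cong\Big(\bigoplus_{\lambda\text{ abelian}}H^\infty(\lambda;R)[j(\lambda)]\Big)^{\mathrm{per}}. \]
Here $H^\infty(S^2;R)=R[\zeta,\zeta^{-1}]$ and $H^\infty_i(\pt;R)=H^{-i}(BG;R)\oplus H_{i-4}(BG;R)$.
\end{theorem}
\begin{proof}
Tate homology vanishes on free orbits, and a tower has finitely many of them. So a tower has the Tate homology of its abelian orbit, which is given in \cite[Appendix A]{Mil}. The shift in $S_{N-1}[-2]$ has no effect because $\zeta$ is invertible. Now apply \eqref{Sum}.
\end{proof}

\subsection{Calculations for \texorpdfstring{$Y_\Gamma$}{the Standard Orientation}}
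Let $M^\vee$ denote the derived $\Z$-dual of $M$, made into a right module by inversion in $G$.

\begin{theorem}
For all $\Gamma$ and $E$ as in Theorem \ref{Main},
\[ \CI(Y_\Gamma,E;\Z)\simeq\bigoplus_\lambda\bigoplus_{s\in\Z}\cT_\lambda^\vee[-j(\lambda)+8s]. \]
Consequently \eqref{Sum} holds for $Y_\Gamma$ with $\cT_\lambda^\vee[-j(\lambda)]$ in place of $\cT_\lambda[j(\lambda)]$. We have $H^\infty(\cT_\lambda^\vee)\cong H^\infty(\lambda)$, and $H^\pm(\cT^\vee)$ is the cohomology of $C^\mp(\cT)$. In particular, as $R$-modules,
\[ H^\pm_i(\cT^\vee;R)\cong\Hom_R(H^\mp_{-i}(\cT;R),R)\oplus\Ext_R(H^\mp_{-i-1}(\cT;R),R), \]
and likewise for ordinary homology.
\end{theorem}
\begin{proof}
The complex $\CI(Y_\Gamma,E)$ is built from the same moduli spaces with the two ends exchanged. The orbit $\alpha$ now has grading $-j(\alpha)-\dim\alpha$. Filter the complex by $-j$, which is a bounded change of filtration. By Poincar\'e duality on the orbits, $\CI(Y_\Gamma,E)^\vee$ is an even module with the same orbits and levels as $\CI(\Yb,E)$. We check that it has all the properties used in the proof of Theorem \ref{Main}.

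Its differentials $d^2$ are the transposes of the classes of the reversed moduli spaces of index $2$. They are therefore given by the same counts of flow lines and the same loops in $G$. Next let $\gamma$ be clear. In $\CI(Y_\Gamma,E)$, correct $\pt_\gamma$ by the discs $D$. The boundary of the resulting chain has as its $\alpha$-component the closed manifold $\widehat\cN(\alpha,\gamma)/G_\alpha$, mapped to $\alpha\cong G/G_\alpha$ by the inverse of parallel transport. This map has degree $\pm n(\alpha,\gamma)$. Transposing, we obtain Lemma \ref{Degree}(a) for the dual module.

The proof of Theorem \ref{Main} used only these data, and only up to signs. It therefore applies to $\CI(Y_\Gamma,E)^\vee$. Dualizing once more gives the first assertion, since the graded pieces have finitely generated homology. The rest follows from the identity $C^-(\cT^\vee)\simeq C^+(\cT)^\vee$, applied to $\cT$ and $\cT^\vee$, and the universal coefficient theorem.
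\end{proof}

\end{document}
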